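\documentclass[a4paper,10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cont}{\mathscr{C}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\ncRCD}{ncRCD}

\begin{document}

\title{A short proof of the volume bound for the quantitative singular strata of non collapsed $\RCD$ spaces}
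\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Cheeger--Naber volume bound for the effective singular strata of non collapsed $\RCD(K,N)$ spaces, a theorem of Antonelli, Bru\`e and Semola. Besides the Bishop--Gromov inequality, we use only that these spaces form a compact class and that their tangent spaces are metric cones. Quantitative differentiation, almost rigidity and the splitting theorem do not appear in the argument.
\end{abstract}

\tableofcontents

\section*{Introduction}

The $\RCD(K,N)$ condition \cite{AGS14,Gigli15}, a refinement of the curvature dimension condition of \cite{LV09,Sturm06}, describes metric measure spaces of Riemannian type with Ricci curvature at least $K$ and dimension at most $N$. Such a space is \emph{non collapsed}, or $\ncRCD(K,N)$, when its measure is the Hausdorff measure $\HH^N$. De Philippis and Gigli \cite{DPG18} (see also \cite{Kit17}) extended to this class much of the theory of non collapsed Ricci limits of Cheeger and Colding \cite{CC97}. In particular, tangent spaces are metric cones, and the set $\Sing^k$ of points at which no tangent splits off $\R^{k+1}$ has Hausdorff dimension at most $k$.

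Cheeger and Naber \cite{CN13} introduced the effective strata $\Sing^k_{\eta,r}$. A point belongs to $\Sing^k_{\eta,r}$ if, at all scales between $r$ and $1$, the space around it stays $\eta$-far from every cone that splits off $\R^{k+1}$. For non collapsed Ricci limits they proved the bound
\[
\HH^N\big(\Sing^k_{\eta,r}\cap B_{1/2}(x)\big)\le c\,r^{N-k-\eta},
\]
and Antonelli, Bru\`e and Semola \cite[Theorem 2.4]{ABS19} established it for all $\ncRCD(K,N)$ spaces. By much deeper methods, the loss in the exponent was removed for Ricci limits in \cite{CJN21}, and for the boundary of an $\ncRCD$ space in \cite{BNS22}.

The proofs in \cite{CN13,ABS19} share one scheme. An almost rigidity theorem for the Bishop--Gromov inequality bounds the number of scales at which a given point is not almost conical. Points are sorted into classes according to their string of good and bad scales. A quantitative cone splitting theorem, iterated with a hierarchy of constants, gives an efficient covering at the good scales. Finally the coverings of all the classes are counted. This scheme was axiomatized in \cite{FMS15} and is still the one in use, see for instance \cite{BW26}.

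The purpose of this note is to prove the theorem of \cite{ABS19} without any of these steps. Fix $\alpha>k$. A blow-up argument shows that $\bigcap_r\Sing^k_{\eta,r}$ is $\HH^\alpha$-negligible in every space of our class. Since the class is compact, there is then a single $\rho>0$ such that, in any unit ball of any of these spaces, $\Sing^k_{\eta,\rho}$ can be covered by balls with radii $s_i>\rho$ and $\sum_i s_i^\alpha<1/2$. Since the class is invariant under magnification, we can repeat this covering inside each new ball until scale $r$ is reached, and the bound follows. The radii $s_i$ need not be equal, and this is why good and bad scales never have to be recorded.

The two mechanisms involved are not new. The blow-up argument is Federer's dimension reduction \cite{Fed70}, used for $\Sing^k$ in \cite{CC97,DPG18}. We could quote its outcome from \cite[Theorem 1.8]{DPG18}, but we prove what we need, so that the comparison with \cite{ABS19} is a fair one. The principle that Hausdorff dimension controls covering numbers in a compact, scale invariant family of sets goes back to Furstenberg's work on microsets \cite{Fur08}, see also \cite[Proposition 5.7]{KOR18}. The closest precedent we know is in the work of Skorobogatova \cite[Sections 3 and 10]{Sko24}, where this principle is proved by iterated coverings and applied to singular sets of area minimizing currents. Coverings that halve $\sum_i s_i^\alpha$ also appear in the dimension reduction of \cite[Section 10]{CRS10}. What we add is the observation that the principle applies to the effective strata themselves, at positive scale $r$ and in varying ambient spaces, and that it replaces the whole quantitative differentiation argument.

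Section~\ref{sec:prel} states the results we quote and proves two elementary lemmas, one on cones and one on Hausdorff content. Section~\ref{sec:main} contains the statement and the proof of the volume bound.

\section{Preliminaries}\label{sec:prel}

We write $B_s(x)$ and $\bar B_s(x)$ for open and closed balls, with the restricted distance, and $T_r(E)$ for the open $r$-neighbourhood of a set $E$. The space $(X,s^{-1}\dist)$ is denoted by $s^{-1}X$.

Convergence $(X_n,x_n)\to(X,x)$ of proper spaces is always in the pointed Gromov--Hausdorff sense \cite[Chapter 8]{BBI01}, and we realize it in a common proper metric space. Thus $x_n\to x$, every point of $X$ is a limit of points $y_n\in X_n$, and every bounded sequence $y_n\in X_n$ subconverges to a point of $X$. If the spaces are geodesic, then
\begin{equation}\label{eq:balls}
y_n\to y\quad\Longrightarrow\quad \dist_{GH}\big(B_s(y_n),B_s(y)\big)\to0\qquad\text{for every }s>0.
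\end{equation}
A \emph{tangent} of $X$ at $y$ is a limit $(Y,o)$ of $(s_n^{-1}X,y)$ for some $s_n\downarrow0$.

The \emph{metric cone} $C(Z)$ over a metric space $Z$ consists of a vertex $z^*$ and of the pairs $(t,z)\in(0,\infty)\times Z$, with $\dist(z^*,(t,z))=t$ and
\begin{equation}\label{eq:cone}
\dist\big((t,z),(t',z')\big)^2=t^2+t'^2-2tt'\cos\big(\min\{\dist_Z(z,z'),\pi\}\big).
\end{equation}
In particular $C(\emptyset)$ is a point. Products carry the Pythagorean distance, and $\R^l\times C(Z)$ is always pointed at $(0,z^*)$. This pointed space is isometric to all of its rescalings.

\subsection{Non collapsed $\RCD(K,N)$ spaces}

We refer to \cite{DPG18} for the definitions. If $X$ is $\ncRCD(K,N)$, then $N$ is an integer, $X$ is $\ncRCD(K',N)$ for every $K'\le K$, and $s^{-1}X$, with its own Hausdorff measure, is $\ncRCD(s^2K,N)$. Let $v_{K,N}(s)>0$ be the volume of a ball of radius $s$ in the $N$-dimensional simply connected space form of Ricci curvature $K$. Apart from these basic facts, we use only the following results of the theory.

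\begin{theorem}\label{thm:quoted}
Let $K\le0$ and $N\ge2$.
\begin{itemize}
\item[(a)] An $\ncRCD(K,N)$ space is proper and geodesic, and for each of its points $x$ the function $s\mapsto\HH^N(B_s(x))/v_{K,N}(s)$ is nonincreasing and at most $1$.
\item[(b)] A sequence $(X_n,x_n)$ of pointed $\ncRCD(K,N)$ spaces with $\inf_n\HH^N(B_1(x_n))>0$ has a subsequence converging to a pointed $\ncRCD(K,N)$ space. Along it, $\HH^N(B_s(y_n))\to\HH^N(B_s(y))$ whenever $y_n\to y$ and $s>0$.
\item[(c)] Every tangent $(Y,o)$ of an $\ncRCD(K,N)$ space is a metric cone with vertex $o$.
\end{itemize}
\end{theorem}

Part (a) is the Bishop--Gromov inequality \cite[Theorem 2.3]{Sturm06} together with \cite[Corollary 2.14]{DPG18}. Part (b) is Gromov's compactness theorem together with \cite[Theorems 1.2 and 1.3]{DPG18}. Part (c) is \cite[Proposition 2.8]{DPG18}, a consequence of \cite{DPG16}. All three are also taken as known in \cite{ABS19}.

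Given $K\in\R$, $N\ge2$ and $v>0$, put $K_-=\min\{K,0\}$ and $\nu=v\,v_{K,N}(1)\,v_{0,N}(1)/v_{K_-,N}(1)$. Let $\M$ be the class of $\ncRCD(K_-,N)$ spaces $X$ such that
\begin{equation}\label{eq:class}
\HH^N(B_s(x))\ge\nu s^N\qquad\text{for all }x\in X\text{ and }0<s\le1.
\end{equation}
By Theorem~\ref{thm:quoted}(a) and the inequality $v_{K_-,N}(s)\ge v_{0,N}(1)s^N$, the class $\M$ contains every $\ncRCD(K,N)$ space satisfying
\begin{equation}\label{eq:noncollapse}
\HH^N(B_1(x))\ge v\,v_{K,N}(1)\qquad\text{for all }x\in X.
\end{equation}
Condition \eqref{eq:class} is preserved by magnification and by the limits in Theorem~\ref{thm:quoted}(b). Hence $\M$ has the following properties.
\begin{itemize}
\item[(M1)] If $X\in\M$ and $0<s\le1$, then $s^{-1}X\in\M$.
\item[(M2)] Every sequence of pointed spaces in $\M$ subconverges to a pointed space in $\M$.
\item[(M3)] Every tangent $(Y,o)$ of a space in $\M$ is a metric cone with vertex $o$.
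\item[(M4)] There is $\Lambda=\Lambda(K,N)$ such that $\HH^N(B_s(x))\le\Lambda s^N$ for all $X\in\M$, $x\in X$ and $s\le2$.
\end{itemize}

\subsection{Tangents of cones}

The following standard fact can be read off from the formula for the cone distance.

\begin{lemma}[Cone splitting]\label{lem:split}
Let $X=\R^l\times C(Z)$ belong to $\M$ and let $y\in X\setminus(\R^l\times\{z^*\})$. Then every tangent $(Y,o)$ of $X$ at $y$ is isometric, as a pointed space, to some $\R^{l+1}\times C(Z')$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $Y$ splits off $\R^{l+1}$.} Write $y=(a_0,t_0,z_0)$ with $t_0>0$, and let $(Y,o)$ be the limit of $(s_n^{-1}X,y)$. Consider the closed set $\Sigma=\{(a_0,t_0,z):z\in Z\}\subset X$. We identify it with $Z$ and denote by $\sigma$ the distance it inherits from $X$. By \eqref{eq:cone},
\[
\dist\big((a,t,z),(a',t',z')\big)^2=|a-a'|^2+(t-t')^2+\frac{tt'}{t_0^2}\,\sigma(z,z')^2 .
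\]
So for $0<\eps<1$ the map $(a,t,z)\mapsto(a-a_0,t-t_0,z)\in\R^{l+1}\times\Sigma$ distorts distances on the set $\{|t-t_0|<\eps t_0\}$ by factors between $1-\eps$ and $1+\eps$. This set and its image contain the balls of radius $\eps t_0$ around $y$ and $(0,z_0)$ respectively. As $\eps$ is arbitrary, $(\R^{l+1}\times s_n^{-1}\Sigma,(0,z_0))$ also converges to $(Y,o)$. Being closed subsets of $s_n^{-1}X$, the spaces $(s_n^{-1}\Sigma,z_0)$ subconverge to a proper space $(W,w_0)$. Therefore we may identify $(Y,o)$ with $(\R^{l+1}\times W,(0,w_0))$.

\textbf{Step 2: $W$ is a cone.} For $p,q\in Y$ set
\[
\langle p,q\rangle=\tfrac12\big(\dist(o,p)^2+\dist(o,q)^2-\dist(p,q)^2\big).
\]
In the product coordinates $\langle(b,w),(e,w_0)\rangle=b\cdot e$, so that
\[
\{0\}\times W=\big\{p\in Y:\ \langle p,q\rangle=0\text{ for all }q\in\R^{l+1}\times\{w_0\}\big\}.
\]
On the other hand, $Y$ is a cone $C(V)$ with vertex $o$ by (M3), and \eqref{eq:cone} shows that $\langle p,q\rangle$ is homogeneous of degree one in the radial coordinate of $p$. Hence $\{0\}\times W$ is invariant under the dilations of $C(V)$. This means that it equals $C(Z')$ for some $Z'\subset V$.
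\end{proof}

\subsection{Hausdorff content}

Fix $\alpha>0$. For a subset $E$ of a proper metric space $X$ and $r\ge0$, define
\[
\Cont_r(E)=\inf\Big\{\sum_i s_i^\alpha:\ E\subset\bigcup_iB_{s_i}(x_i),\ x_i\in X,\ s_i>r\Big\},
\]
where the families of balls are at most countable. The function $\Cont_0$ is an outer measure with the same null sets as $\HH^\alpha$, and it is multiplied by $s^{-\alpha}$ when $X$ is replaced by $s^{-1}X$. We need a weak form of the classical density theorem \cite[2.10.19]{Fed69}.

\begin{lemma}[Density points]\label{lem:density}
If $\Cont_0(E)>0$, then $\limsup_{s\downarrow0}s^{-\alpha}\,\Cont_0(E\cap\bar B_s(y))>0$ for some $y\in E$.
\end{lemma}

\begin{proof}
Otherwise $E$ is the union of the sets
\[
E_m=\big\{y\in E:\ \Cont_0(E\cap\bar B_{2s}(y))\le s^\alpha/2\ \text{ for all }0<s\le1/m\big\},\qquad m\ge1.
\]
By separability, some set $A=E_m\cap B_{1/(2m)}(p)$ has $0<\Cont_0(A)\le(2m)^{-\alpha}$. Cover $A$ by balls $B_{s_i}(x_i)$, each containing a point $y_i\in A$, with $\sum_is_i^\alpha<\min\{2\Cont_0(A),m^{-\alpha}\}$. Then $s_i<1/m$, and we reach the contradiction
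\[
\Cont_0(A)\le\sum_i\Cont_0\big(E\cap\bar B_{2s_i}(y_i)\big)\le\frac12\sum_is_i^\alpha<\Cont_0(A).\qedhere
\]
\end{proof}

\section{Volume bound for the effective strata}\label{sec:main}

\subsection{Statement and first remarks}

\begin{definition}[\cite{CN13,ABS19}]\label{def:strata}
Let $k\ge0$ be an integer, $\eta>0$ and $0<r<1$. The effective stratum $\Sing^k_{\eta,r}=\Sing^k_{\eta,r}(X)$ is the set of points $y\in X$ such that
\[
\dist_{GH}\big(B_s(y),B_s((0,z^*))\big)\ge\eta s
\]
for every $s\in[r,1]$ and every model $\R^{k+1}\times C(Z)$, the second ball being taken in the model.
\end{definition}

\begin{theorem}\label{thm:main}
Let $K\in\R$, $N\ge2$ and $v,\eta>0$, and let $0\le k<N$ be an integer. For every $\alpha>k$ there is $c=c(K,N,v,\eta,k,\alpha)$ such that every $\ncRCD(K,N)$ space $X$ satisfying \eqref{eq:noncollapse} obeys
\begin{equation}\label{eq:tube}
\HH^N\Big(T_r\big(\Sing^k_{\eta,r}\cap B_R(x)\big)\Big)\le c\,R^\alpha r^{N-\alpha}\qquad\text{for all }x\in X\text{ and }0<r<R\le1.
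\end{equation}
In particular,
\begin{equation}\label{eq:main}
\HH^N\big(\Sing^k_{\eta,r}\cap B_{1/2}(x)\big)\le c(K,N,v,\eta)\,r^{N-k-\eta}\qquad\text{for all }x\in X\text{ and }0<r<1/2.
\end{equation}
\end{theorem}

Estimate \eqref{eq:main} is \cite[Theorem 2.4]{ABS19}. It follows from \eqref{eq:tube} by choosing $R=1/2$ and $\alpha=k+\eta$, and taking the largest of the constants for the finitely many values of $k$. The bound for the enlargement of the boundary in \cite[Section 2.1.1]{ABS19} is derived from this estimate, so it too can be obtained without quantitative differentiation.

\begin{remark}
One sometimes admits in Definition~\ref{def:strata} only the models that are $\ncRCD(0,N)$ spaces, or uses the pointed Gromov--Hausdorff distance between balls. Both conventions can only enlarge the strata. The proof below covers them without change, because the only model it ever exhibits is a tangent of a space in $\M$, pointed at its vertex.
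\end{remark}

\begin{remark}
The measure enters the proof only through (M4), in its last line. The covering constructed before that line exists in any class of proper geodesic spaces with the properties (M1)--(M3). As in \cite{ABS19}, the constant comes from compactness and is not explicit, and the method does not reach $\alpha=k$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

From now on the class $\M$ and the parameters $k$, $\eta$ and $\alpha>k$ are fixed, and contents are taken with exponent $\alpha$. We abbreviate
\[
S_r(X)=\Sing^k_{\eta,r}(X)\quad\text{for }0<r<1,\qquad S_0(X)=\bigcap_{0<r<1}S_r(X).
\]
The sets $S_r(X)$ increase with $r$. Since the models are scale invariant,
\begin{equation}\label{eq:scale}
S_r(X)\subset S_{r/s}(s^{-1}X)\qquad\text{for }0\le r<s\le1.
\end{equation}

\subsubsection{A semicontinuity lemma}

\begin{lemma}\label{lem:usc}
Let $(X_n,x_n)\to(X,x)$ in $\M$, and let $r_n\in[0,1)$ tend to $0$.
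\begin{itemize}
\item[(i)] If $y_n\in S_{r_n}(X_n)$ and $y_n\to y$, then $y\in S_0(X)$.
\item[(ii)] $\limsup_{n}\Cont_{r_n}\big(S_{r_n}(X_n)\cap\bar B_1(x_n)\big)\le\Cont_0\big(S_0(X)\cap\bar B_1(x)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $s\in(0,1]$ and a model. For large $n$ we have $r_n\le s$, so the inequality in Definition~\ref{def:strata} holds at $y_n$. By \eqref{eq:balls} it holds at $y$.

(ii) Applying (i) to a constant sequence of spaces, we see that $S_0(X)\cap\bar B_1(x)$ is compact. Its content can thus be computed with finite covers. Let $\{B_{s_i}(p_i)\}_i$ be such a cover, and choose $p_{i,n}\in X_n$ with $p_{i,n}\to p_i$. For large $n$ all the radii $s_i$ exceed $r_n$, and it suffices to check that the balls $B_{s_i}(p_{i,n})$ cover $S_{r_n}(X_n)\cap\bar B_1(x_n)$. If this failed for infinitely many $n$, uncovered points would subconverge to a point $y$ with $\dist(y,p_i)\ge s_i$ for all $i$. But $y\in S_0(X)\cap\bar B_1(x)$ by (i), a contradiction.
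\end{proof}

\subsubsection{Iteration of the covering and conclusion}

The theorem follows from a statement at one fixed scale, which we prove in Section~\ref{sec:covering}.

\begin{lemma}[Covering lemma]\label{lem:cover}
There is $\rho=\rho(K,N,v,\eta,k,\alpha)\in(0,1)$ such that
\[
\Cont_\rho\big(S_\rho(X)\cap\bar B_1(x)\big)<\tfrac12\qquad\text{for all }X\in\M\text{ and }x\in X.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\in\M$, $0<r<R\le1$ and $E=S_r(X)\cap B_R(x)$. Call a cover of $E$ by balls $B_{s_i}(x_i)$ \emph{admissible} if $s_i>r$ for all $i$ and $\sum_is_i^\alpha\le R^\alpha$. An admissible cover has at most $(R/r)^\alpha$ balls, all of radius at most $1$. The single ball $B_R(x)$ is an admissible cover.

Suppose that an admissible cover contains a ball $B_s(y)$ with $s\ge r/\rho$. By (M1) and \eqref{eq:scale}, we have $s^{-1}X\in\M$ and $S_r(X)\subset S_\rho(s^{-1}X)$. Lemma~\ref{lem:cover}, applied to $s^{-1}X$ at $y$, covers $E\cap B_s(y)$ by balls of $X$ whose radii $s_j'$ satisfy
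\[
s_j'>\rho s\ge r,\qquad\sum_j(s_j')^\alpha<\tfrac12s^\alpha.
\]
Replacing $B_s(y)$ by these balls gives another admissible cover and lowers $\sum_is_i^\alpha$ by at least $r^\alpha/2$. After finitely many replacements we therefore arrive at an admissible cover with all radii smaller than $r/\rho$. The balls $B_{2s_i}(x_i)$ cover $T_r(E)$, and (M4) gives
\[
\HH^N(T_r(E))\le\Big(\frac Rr\Big)^{\alpha}\Lambda\Big(\frac{2r}\rho\Big)^N.
\]
This is \eqref{eq:tube} with $c=\Lambda(2/\rho)^N$.
\end{proof}

\subsubsection{Proof of the covering lemma via dimension reduction}\label{sec:covering}

\begin{proposition}\label{prop:null}
$\Cont_0(S_0(X))=0$ for every $X\in\M$.
\end{proposition}

\begin{proof}
\textbf{Step 1: blow-up.} Let $X\in\M$ and let $E\subset S_0(X)$ have $\Cont_0(E)>0$. We claim that $X$ has a tangent $(Y,o)$ at some point of $E$ such that
\begin{equation}\label{eq:bad}
Y\in\M,\qquad o\in S_0(Y),\qquad\Cont_0(S_0(Y))>0.
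\end{equation}
Lemma~\ref{lem:density} gives $y\in E$, $\delta>0$ and $s_n\downarrow0$ with $s_n\le1$ and $\Cont_0(E\cap\bar B_{s_n}(y))\ge\delta s_n^\alpha$. Put $X_n=s_n^{-1}X$. By \eqref{eq:scale} we have $E\subset S_0(X_n)$. Thus $y\in S_0(X_n)$ and, with balls and content taken in $X_n$,
\[
\Cont_0\big(S_0(X_n)\cap\bar B_1(y)\big)\ge\delta.
\]
By (M1) and (M2), $(X_n,y)$ subconverges to some $(Y,o)$ with $Y\in\M$. The two parts of Lemma~\ref{lem:usc}, with $r_n=0$, give the rest of \eqref{eq:bad}.

\textbf{Step 2: induction.} Suppose that $\Cont_0(S_0(X))>0$ for some $X\in\M$. We show that for each $l=0,\dots,k+1$ some pointed space $Y_l=\R^l\times C(Z_l)$ satisfies \eqref{eq:bad}. For $l=0$ this follows from Step 1 and (M3). Assume that $Y_l$ has been found and that $l\le k$. Since $l<\alpha$, the set $\R^l\times\{z^*\}$ has zero content, so
\[
E=S_0(Y_l)\setminus(\R^l\times\{z^*\})
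\]
has positive content. Step 1 provides a tangent of $Y_l$ at a point of $E$ that satisfies \eqref{eq:bad}. By Lemma~\ref{lem:split} it has the form $\R^{l+1}\times C(Z_{l+1})$.

Now $Y_{k+1}$ is itself one of the models in Definition~\ref{def:strata}, so its base point is not in $S_0(Y_{k+1})$. This contradicts \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
If no $\rho$ works, then for every $n\ge2$ there are $X_n\in\M$ and $x_n\in X_n$ with
\[
\Cont_{1/n}\big(S_{1/n}(X_n)\cap\bar B_1(x_n)\big)\ge\tfrac12.
\]
By (M2), a subsequence of $(X_n,x_n)$ converges to some $(X,x)$ with $X\in\M$. Lemma~\ref{lem:usc}(ii) yields $\Cont_0(S_0(X))\ge1/2$, which contradicts Proposition~\ref{prop:null}.
\end{proof}

\end{document}
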